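\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ddF}{\tilde d_F}
\newcommand{\cost}{\mathrm{cost}}

\begin{document}

\title{Approximating the Discrete Fr\'echet Distance in Near-Linear Time\\ When Few Edges Are Short}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider two curves with at most $n$ vertices in an arbitrary metric space. Call an edge \emph{short} if its length is at most twice their discrete Fr\'echet distance, and let $k$ be the number of short edges. Dynamic programming finds the distance in $O(n+nk)$ time, and we prove that every approximation factor below 3 requires $\Omega(nk)$ distance evaluations. We give a Las Vegas 5-approximation that runs in $\tilde O(n+k^2)$ expected time. In Euclidean space of fixed dimension, the factor improves to $1+\varepsilon$. Our main tool estimates the bottleneck distance between a pattern and a text at every shift, within a factor of 5, in near-linear time and in any metric space. For this problem the factor 5 is optimal: every smaller factor requires $\Omega(n^{3/2})$ distance evaluations.
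\end{abstract}

\section{Introduction}

The \emph{Fr\'echet distance} compares two curves while respecting the order of the points on them. We study its discrete version in a metric space whose distance function $d$ can be evaluated in constant time.

Let $\tau=(v_1,\ldots,v_n)$ and $\sigma=(w_1,\ldots,w_m)$ be sequences of points, with $m\le n$ and $n\ge2$. We call them curves, and we call two consecutive vertices an edge. A \emph{matching} is a sequence of index pairs that leads from $(1,1)$ to $(n,m)$ by steps $(1,0)$, $(0,1)$ and $(1,1)$. Its cost is the maximum of $d(v_i,w_j)$ over its pairs $(i,j)$. The \emph{discrete Fr\'echet distance} $\ddF(\tau,\sigma)$ is the minimum cost of a matching. An edge is \emph{short} if its length is at most $2\ddF(\tau,\sigma)$. Throughout, $k$ is the total number of short edges of $\tau$ and $\sigma$, and $\tilde O$ hides polylogarithmic factors.

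\medskip
\noindent\textbf{Exact algorithms.}
The standard dynamic program takes $O(nm)$ time~\cite{EM94}, and only logarithmic factors have been removed from this bound~\cite{AAKS13,CH26}. Under the Orthogonal Vectors Hypothesis (OVH), there is no strongly subquadratic exact algorithm~\cite{Bri14}. The same holds for every approximation factor below 3, even on the line~\cite{BOS19}. An optimal matching stays within $k$ diagonals of the main diagonal, so the dynamic program can be confined to $O(n+nk)$ pairs.

\medskip
\noindent\textbf{Approximation algorithms.}
In fixed dimension, Chan and Rahmati~\cite{CR18} obtained an $O(\alpha)$-approximation in $O(n\log n+n^2/\alpha^2)$ time. Cheng, Huang and Zhang~\cite{CHZ25} were the first to reach a constant factor in strongly subquadratic time. Their factor $7+\varepsilon$ was lowered to $5+\varepsilon$ by Liu and Wang~\cite{LW26} and to $3+\varepsilon$ by van der Horst and Ophelders~\cite{HO26}, whose method also works in general metric spaces. Katz~\cite{Kat26} brought the exponent arbitrarily close to $3/2$. Huang, Wang and Zhang~\cite{HWZ26} achieved $O(n^{1+\varepsilon})$ time with a factor of $\exp(\exp(O(\varepsilon^{-1}\log(2/\varepsilon))))$. See Table~\ref{tab}. Small factors in near-linear time are known for restricted inputs, such as $c$-packed curves~\cite{DHW12} and, for the continuous distance, curves whose edges are all long~\cite{GMMW18}.

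\begin{table}[t]
\centering
\begin{tabular}{c|c|c|c}
Setting & Factor & Running time & Reference\\\hline
any metric & exact & $O(nm)$ & \cite{EM94}\\
fixed dimension & $7+\varepsilon$ & $\tilde O(nm^{0.99})$ & \cite{CHZ25}\\
fixed dimension & $5+\varepsilon$ & $\tilde O(nm^{4/5})$ & \cite{LW26}\\
general metrics & $3+\varepsilon$ & $\tilde O(nm^{2/3})$ & \cite{HO26}\\
fixed dimension & $2^{O(1/\varepsilon)}$ & $\tilde O(n^{3/2+\varepsilon})$ & \cite{Kat26}\\
fixed dimension & $\exp(\exp(\tilde O(1/\varepsilon)))$ & $O(n^{1+\varepsilon})$ & \cite{HWZ26}\\\hline
any metric & $5$ & $\tilde O(n+k^2)$ expected & Theorem~\ref{thm:main}\\
fixed dimension & $1+\varepsilon$ & $\tilde O(n+k^2)$ expected & Theorem~\ref{thm:main}\\
general metrics & below $3$ & $\Omega(nk)$ & Theorem~\ref{thm:lb3}
\end{tabular}
\caption{Results on the discrete Fr\'echet distance, for fixed $\varepsilon$.}\label{tab}
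\end{table}

\medskip
\noindent\textbf{Our results.}
We compute a matching of cost at most $5\ddF(\tau,\sigma)$ in $\tilde O(n+k^2)$ expected time, in any metric space and without knowing $k$ (Theorem~\ref{thm:main}). This is near-linear whenever $k=O(\sqrt n)$, a range in which factors below 3 require up to $\Omega(n^{3/2})$ time (Theorem~\ref{thm:lb3}). In $\mathbb R^D$ with $D$ fixed, we obtain the factor $1+\varepsilon$ within the same bound. For that result the exponent of $k$ cannot be lowered under OVH, by~\cite{BOS19} and since $k<2n$. We also approximate the best match of $\sigma$ among all subcurves of $\tau$ in $\tilde O(n(k+1))$ time (Theorem~\ref{thm:sub}).

The bound has the form of the Landau--Vishkin bound for edit distance~\cite{LV88}. The plan of jumping along diagonals comes from there, and Chan and Rahmati~\cite{CR18} applied it to the Fr\'echet distance after rounding to a coarse grid. These jumps rely on equality of symbols. Closeness of points is not transitive, so we need a replacement.

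The replacement is our main technical contribution. Given a pattern $(x_i)$ and a text $(y_j)$ in a metric space, we estimate $\max_i d(x_i,y_{i+s})$ for \emph{every} shift $s$ within a factor of 5 in near-linear time (Theorem~\ref{thm:shifts}). No smaller factor is possible in near-linear time (Theorem~\ref{thm:lb5}). The closest earlier results are a $(1+\varepsilon)$-approximation of this maximum for integer alphabets, due to Lipsky and Porat~\cite{LP05}, and an approximation of the \emph{sum} of the distances in general metrics, due to Efremenko and Porat~\cite{EP08}.

These results fall short of the natural next goal after~\cite{CHZ25,HWZ26}, which is a polylogarithmic factor in $\tilde O(n)$ time for arbitrary curves. We treat only the discrete distance, and we gain nothing when $k=\Theta(n)$.

\section{Background}

\noindent\textbf{Restricted matchings.}
A step from $(i,j)$ to $(i+1,j)$ is a \emph{warp along} the edge $v_iv_{i+1}$. A step from $(i,j)$ to $(i,j+1)$ is a warp along $w_jw_{j+1}$. Let $E=n+m-2$. Sort the edges of both curves by length, let $\lambda_1\le\cdots\le\lambda_E$ be the lengths, and put $\lambda_{E+1}=\infty$. For $1\le\kappa\le E$, a \emph{$\kappa$-matching} is a matching that warps only along the first $\kappa$ edges in this order. Let $\Delta_\kappa$ be the minimum cost of a $\kappa$-matching, or $\infty$ if there is none.

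\begin{lemma}\label{lem:warp}
Let $1\le\kappa\le E$.
\begin{enumerate}
\item[(a)] Every pair $(i,j)$ of a $\kappa$-matching satisfies $|i-j|\le\kappa$.
\item[(b)] $\ddF(\tau,\sigma)\ge\min\{\Delta_\kappa,\lambda_{\kappa+1}/2\}$.
\item[(c)] If $\kappa\ge k$, then $\Delta_\kappa=\ddF(\tau,\sigma)<\lambda_{\kappa+1}/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only a warp changes $i-j$, and it does so by one. A matching passes each edge once. This gives (a). If a matching of cost $\delta$ warps along an edge, then both ends of the edge are within $\delta$ of one vertex of the other curve. So the edge has length at most $2\delta$. Hence a matching that is not a $\kappa$-matching costs at least $\lambda_{\kappa+1}/2$, which gives (b). If $\kappa\ge k$, then $\lambda_{\kappa+1}>2\ddF(\tau,\sigma)$, so every optimal matching is a $\kappa$-matching. This gives (c).
\end{proof}

\noindent\textbf{Shifts and cells.}
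Take a pattern $x_0,\ldots,x_{L-1}$ and a text $y_0,\ldots,y_{L+W-2}$. All intervals below are intervals of integers. For $i\in[0,L)$ and a \emph{shift} $s\in[0,W)$, the \emph{cell} $(i,s)$ has the value
\[
c(i,s)=d(x_i,y_{i+s}).
\]
It lies in \emph{row} $i$ and \emph{column} $i+s$. To \emph{probe} a cell is to evaluate this distance. We write $\cost(s)=\max_i c(i,s)$.

\medskip
\noindent\textbf{Sampling.}
We use Hoeffding's inequality in the following form.

\begin{lemma}[\cite{Hoe63}]\label{lem:hoe}
Let $X$ be a sum of $t$ independent $\{0,1\}$-valued random variables, and let $\beta>0$. Each of the events $X\ge\mathbb E X+\beta t$ and $X\le\mathbb E X-\beta t$ has probability at most $e^{-2\beta^2t}$.
\end{lemma}

For the results in $\mathbb R^D$ we use the real RAM with the floor function, and we treat $D$ and $\varepsilon\in(0,1]$ as constants.

\section{Overview of the algorithm}

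A $\kappa$-matching can change its diagonal at only $O(\kappa^2)$ index pairs. Between them it runs straight. These straight pieces contain up to $\Theta(n\kappa)$ pairs in total, and we need the largest distance on each piece. We reduce this task to calls of the following procedure.

\medskip
\noindent\fbox{\parbox{\dimexpr\linewidth-2\fboxsep-2\fboxrule\relax}{
\textbf{Procedure {\sc Core}}

\textbf{Input:} a pattern of length $3\ell$ and a text with $W\le\ell$ shifts.

\textbf{Output:} for every shift $s$, a number $f(s)\le\cost(s)$ such that $c(i,s)\le5f(s)$ for all $i\in[\ell,2\ell)$.
}}
\medskip

We call $[\ell,2\ell)$ the \emph{core} rows. The procedure probes only $\tilde O(\ell)$ cells, although it must bound up to $\ell^2$ of them. Random sampling would miss an isolated large value. The point is that a \emph{very} large value cannot be isolated. For any two shifts $a$ and $b$, consider the walk
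\[
x_i,\quad y_{i+a},\quad x_{i+a-b},\quad y_{i+a-b+s},\quad x_{i+s-b},\quad y_{i+s}.
\]
It ends at $y_{i+s}$ because shifts commute. The triangle inequality gives
\begin{equation}\label{eq:five}
c(i,s)\le c(i,a)+c(i+a-b,\,b)+c(i+a-b,\,s)+c(i+s-b,\,a)+c(i+s-b,\,b).
\end{equation}
If $i$ is a core row, then all rows in~\eqref{eq:five} lie in $[0,3\ell)$, since two shifts differ by less than $\ell$.

Suppose that $\mu$ shifts remain to be handled. We can afford $\tilde O(\ell/\mu)$ random probes on each. Afterwards, each shift has fewer than $\mu/10$ cells above its largest probed value. This accuracy suffices, because each of the three middle terms of~\eqref{eq:five} ranges over $\mu$ different rows as $a$ or $b$ varies. The first term stays in one row and the last stays in one column, so we treat rows and columns separately. One such round settles a constant fraction of the shifts. The use of a random detour resembles self-correction of homomorphisms~\cite{BLR93}.

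\section{Near-linear algorithm for all shifts}

Let $N\ge2$ be an upper bound on the length of the text, and let $t=\lceil c_0\ln N\rceil$ for a sufficiently large constant $c_0$.

\subsection{Implementation of {\sc Core}}

We maintain a set $S$ of \emph{active} shifts, initially $[0,W)$. The value $f(s)$ is the largest value probed so far on shift $s$, initially 0. While $\mu=|S|\ge10$, we perform the following round. A \emph{line} is a core row or a column in $[\ell,2\ell+W-1)$. There are at most $3\ell$ lines, and each contains exactly one cell of every shift.

\begin{enumerate}
\item For each $s\in S$, probe $(i,s)$ for $\lceil t\ell/\mu\rceil$ independent uniform rows $i\in[0,3\ell)$.
\item For each line $\Gamma$, draw $t$ independent uniform shifts from $S$ and probe their cells on $\Gamma$. Let $g(\Gamma)$ be the $\lceil0.15t\rceil$-th largest of these $t$ values.
\item Choose a line $\Gamma^*$ that maximizes $g$. Probe the cells of all active shifts on $\Gamma^*$.
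\item \emph{Retire} the $\lceil\mu/10\rceil$ active shifts with the largest values $f(s)$, breaking ties arbitrarily. The smallest of their values is the \emph{threshold} $\theta$ of the round.
\end{enumerate}
When fewer than ten shifts are active, we probe all their cells and stop.

Call a round \emph{good} if the following conditions hold for the set $S$ at its start.
\begin{itemize}
\item[(G1)] After step 1, every $s\in S$ has fewer than $\mu/10$ rows $i$ with $c(i,s)>f(s)$.
\item[(G2)] On every line $\Gamma$, at least $\lceil\mu/10\rceil$ shifts of $S$ have a value at least $g(\Gamma)$, and at most $\mu/5$ have a value greater than $g(\Gamma)$.
\end{itemize}

\begin{lemma}\label{lem:good}
With probability at least $1-N^{-20}$, all rounds are good.
\end{lemma}

\begin{proof}
Condition on the state at the start of a round. For $s\in S$, fix $\lceil\mu/10\rceil$ rows with the largest values on $s$. If step 1 probes one of them, then (G1) holds for $s$. It misses all of them with probability at most $(1-\mu/(30\ell))^{t\ell/\mu}\le e^{-t/30}$.

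For a line $\Gamma$, rank the shifts in $S$ by decreasing value on $\Gamma$, breaking ties by index. Condition (G2) holds for $\Gamma$ if the $\lceil0.15t\rceil$-th smallest sampled rank lies between $\lceil\mu/10\rceil$ and $\lfloor\mu/5\rfloor+1$. If it is smaller, at least $0.15t$ samples lie in a set of density below $0.1$. If it is larger, fewer than $0.15t$ samples lie in a set of density above $0.2$. By Lemma~\ref{lem:hoe}, each event has probability at most $e^{-t/200}$.

There are $O(\log N)$ rounds, and each has $O(N)$ shifts and lines. A union bound completes the proof.
\end{proof}

\begin{lemma}\label{lem:detour}
If $s$ retires in a good round with threshold $\theta$, then $c(i,s)\le f(s)+4\theta$ for every core row $i$.
\end{lemma}

\begin{proof}
Consider the values $f$ at the end of the round. They have not decreased since step 1, so (G1) still holds. By (G2) and step 3, at least $\lceil\mu/10\rceil$ shifts of $S$ have $f$-value at least $g(\Gamma^*)$. Hence $\theta\ge g(\Gamma^*)\ge g(\Gamma)$ for every line $\Gamma$. By (G2) again, each line has at most $\mu/5$ shifts of $S$ with a value above $\theta$.

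Let $T$ be the set of shifts that stay active. Since $\mu\ge10$, we have $|T|\ge0.8\mu$. Every $b\in T$ has $f(b)\le\theta$, so it has fewer than $\mu/10$ cells with a value above $\theta$. Choose $a,b\in T$ independently and uniformly. We examine the five terms of~\eqref{eq:five}.
\begin{itemize}
\item The cell $(i,a)$ lies in row $i$, which is a line. Thus $\Pr[c(i,a)>\theta]\le(\mu/5)/|T|\le1/4$.
\item Fix $b$. Distinct choices of $a$ give distinct rows $i+a-b$. Thus $\Pr[c(i+a-b,b)>\theta]\le(\mu/10)/|T|\le1/8$.
\item For the same reason, (G1) for $s$ gives $\Pr[c(i+a-b,s)>f(s)]\le1/8$.
\item Fix $a$. Distinct choices of $b$ give distinct rows $i+s-b$. Thus $\Pr[c(i+s-b,a)>\theta]\le1/8$.
\item The cell $(i+s-b,b)$ lies in column $i+s$, which is a line. Thus $\Pr[c(i+s-b,b)>\theta]\le1/4$.
\end{itemize}
These probabilities sum to at most $7/8$. So some pair $(a,b)$ avoids all five events, and~\eqref{eq:five} gives the claim.
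\end{proof}

\begin{lemma}\label{lem:core}
{\sc Core} runs in $O(\ell\log^2N)$ time. The inequalities $f(s)\le\cost(s)$ always hold. With probability at least $1-N^{-20}$, we have $c(i,s)\le5f(s)$ for all shifts $s$ and core rows $i$.
\end{lemma}

\begin{proof}
With linear-time selection, a round takes $O(t\ell)$ time. Each round removes at least a tenth of the active shifts, which gives the time bound. Every $f(s)$ is the value of a cell of $s$. A retired shift has $f(s)\ge\theta$, so Lemmas~\ref{lem:good} and~\ref{lem:detour} give the last claim for it. The other shifts are evaluated exactly.
\end{proof}

\subsection{Refinement in fixed dimension}

Lemma~\ref{lem:detour} says more than we have used. The estimate is nearly exact unless $f(s)$ is comparable to the threshold of its round. So only $O(\log N)$ distance scales need more work, regardless of the spread of the input. At those scales we use rounding and convolution, as in~\cite{FP74,LP05}.

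\begin{lemma}\label{lem:euclid}
In $\mathbb R^D$, Lemma~\ref{lem:core} holds with $1+\varepsilon$ in place of $5$.
\end{lemma}

\begin{proof}
After each round with threshold $\theta>0$, we improve the estimates of the shifts that have just retired. Round every point to the nearest point of a grid of side $\eta=\varepsilon\theta/(2\sqrt D)$. A point moves by at most $\varepsilon\theta/4$, so a distance changes by at most $\varepsilon\theta/2$. Let $M=\lceil36\sqrt D/\varepsilon^2\rceil$, and color each point by its vector of integer grid coordinates modulo $M$.

Define the distance of two colors as $\eta$ times the length of a shortest integer vector congruent to their difference. It never exceeds the distance of two rounded points with these colors. It equals that distance if the latter is below $9\theta/\varepsilon\le M\eta/2$.

For each ordered pair of colors, one convolution of two $0/1$ vectors of length $O(\ell)$ finds the shifts that align this pair in some core row. Hence, in $O(M^{2D}\ell\log N)$ time, we obtain the largest color distance $\hat c(s)$ over the core cells of each shift $s$. For every shift that has just retired, we output
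\[
f'(s)=\max\{f(s),\ \hat c(s)-\varepsilon\theta/2\}.
\]
This value is always at most $\cost(s)$. If $\theta=0$, we output $f'(s)=f(s)$.

Suppose that the round is good, and let $i$ be a core row. If $f(s)\ge4\theta/\varepsilon$, which includes the case $\theta=0$, then Lemma~\ref{lem:detour} gives $c(i,s)\le(1+\varepsilon)f(s)$. Otherwise it gives $c(i,s)<8\theta/\varepsilon$. The rounded distance is then below $9\theta/\varepsilon$ and equals the color distance. Since $f'(s)\ge\theta$, we get
\[
c(i,s)\le\hat c(s)+\varepsilon\theta/2\le f'(s)+\varepsilon\theta\le(1+\varepsilon)f'(s).\qedhere
\]
\end{proof}

From now on, let $\alpha=5$ in a general metric space and $\alpha=1+\varepsilon$ in $\mathbb R^D$.

\subsection{Covering the whole pattern}

\begin{theorem}\label{thm:shifts}
Given a pattern of length $L$ and a text of length $L+W-1\le N$, we can compute numbers $F(0),\ldots,F(W-1)$ in $O((L+W\log N)\log^2N)$ time with the following properties. The inequalities $F(s)\le\cost(s)$ always hold. With probability $1-O(N^{-10})$, we have $\cost(s)\le\alpha F(s)$ for all $s$.
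\end{theorem}

\begin{proof}
Probe rows $0$ and $L-1$ on all shifts. For any other row $i$, put $h=\min\{i,L-1-i\}\ge1$. Let $\ell$ be the largest power of two with $2\ell-1\le h$, and let $[q\ell,(q+1)\ell)$ be the aligned block that contains $i$. Its extension $[(q-1)\ell,(q+2)\ell)$ lies in $[i-h,i+h]$, and hence inside the pattern. By maximality, $h<4\ell$. So only $O(1)$ distinct blocks arise for each $\ell$.

For each such block, divide the shifts into $\lceil W/\ell\rceil$ intervals of length at most $\ell$. For each interval, call {\sc Core} with the extension of the block as the pattern and the corresponding part of the text. Let $F(s)$ be the largest of the values returned for $s$ and the two probed end values.

Each call sees only cells of the original instance, so $F(s)\le\cost(s)$. Every cell outside the two end rows is a core cell of some call. Thus $\cost(s)\le\alpha F(s)$ if all $O(N\log N)$ calls succeed. The calls for one value of $\ell$ take $O((W+\ell)\log^2N)$ time. Summing over the powers of two up to $L$ gives the time bound.
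\end{proof}

\section{Approximation algorithm for the discrete Fr\'echet distance}

\subsection{The portal graph}

Fix $\kappa$. \emph{Mark} the $\kappa$ first edges in the sorted order, their endpoints, and the vertices $v_1,v_n,w_1,w_m$. If $n-m>\kappa$, then $\Delta_\kappa=\infty$ by Lemma~\ref{lem:warp}(a), so assume $n-m\le\kappa$. A \emph{portal} is an index pair $(i,j)$ with $|i-j|\le\kappa$ such that $v_i$ or $w_j$ is marked. We build a directed acyclic graph $G_\kappa$ on the portals, with two types of arcs.

\medskip
\noindent\textbf{Warp arcs.} These are the warps along marked edges that lead from a portal to a portal.

\noindent\textbf{Diagonal arcs.} These lead from a portal $(i,j)$ to the next portal $(i+h,j+h)$ on its diagonal.
\medskip

The \emph{weight} of an arc is the largest distance over the index pairs that it passes, including its ends. The graph has $O(\kappa^2)$ nodes and arcs, and it can be built in $O(n+\kappa^2\log n)$ time.

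Every path from $(1,1)$ to $(n,m)$ in $G_\kappa$ is a $\kappa$-matching. Conversely, by Lemma~\ref{lem:warp}(a), both ends of every warp of a $\kappa$-matching are portals. So each maximal diagonal run of the matching splits into diagonal arcs, and the matching is such a path. Therefore $\Delta_\kappa$ is the minimum, over these paths, of the largest arc weight.

\begin{lemma}\label{lem:portal}
In $O(n\log^2n+\kappa^2\log^4n)$ time, we can either determine that $\Delta_\kappa=\infty$, or compute a $\kappa$-matching and a number $\Lambda_\kappa\le\Delta_\kappa$. With probability at least $1/2$, the matching has cost at most $\alpha\Lambda_\kappa$.
\end{lemma}

\begin{proof}
Take two consecutive marked vertices on one curve, and let $\gamma$ be the difference of their indices. For each power of two $L\le\gamma+1$, form two patterns. One consists of the $L$ vertices that start at the first marked vertex. The other consists of the $L$ vertices that end at the second. Apply Theorem~\ref{thm:shifts} to each pattern and all its alignments inside the other curve that have index difference at most $\kappa$. These alignments form an interval of at most $2\kappa+1$ shifts.

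There are $O(\kappa\log n)$ patterns, and their total length is $O(n)$. This gives the stated time. We take $N$ to be a large constant multiple of $n$, so all applications succeed with probability at least $1/2$.

Consider a diagonal arc from $(i,j)$ to $(i+h,j+h)$. Let $L$ be the largest power of two with $L\le h+1$. The first $L$ pairs and the last $L$ pairs of the arc together cover it. No inner pair of the arc involves a marked vertex, since it would be a portal. If $v_i$ is marked, the next marked vertex of $\tau$ therefore has index at least $i+h$. So $(v_i,\ldots,v_{i+L-1})$ is one of our patterns, and we have an estimate for the first $L$ pairs. Otherwise $w_j$ is marked, and the same argument applies to $\sigma$. Symmetrically, we have an estimate for the last $L$ pairs.

Assign the larger of the two estimates to the arc, and assign exact weights to warp arcs. An assigned weight never exceeds the true weight. If all applications succeed, each true weight is at most $\alpha$ times the assigned one. In topological order, compute a path from $(1,1)$ to $(n,m)$ that minimizes the largest assigned weight, and let $\Lambda_\kappa$ be this weight. If there is no path, then $\Delta_\kappa=\infty$.
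\end{proof}

\subsection{Searching for $\kappa$}

\begin{theorem}\label{thm:main}
Given two curves with at most $n$ vertices in a metric space, we can compute a matching of cost at most $5\ddF(\tau,\sigma)$ in $O(n\log^3n+k^2\log^4n)$ expected time, where $k$ is the number of short edges. In $\mathbb R^D$, for fixed $D$ and $\varepsilon$, the factor $5$ can be replaced by $1+\varepsilon$. The output is always correct, and $k$ need not be known.
\end{theorem}

\begin{proof}
Sort the edges, and try $\kappa=1,2,4,\ldots$, capped at $E$. For each $\kappa$, apply Lemma~\ref{lem:portal}. If $\Delta_\kappa=\infty$, go to the next $\kappa$. Otherwise evaluate the returned matching in $O(n)$ time, and repeat the application until its cost is at most $\alpha\Lambda_\kappa$. The expected number of applications is at most two. If now $\Lambda_\kappa\le\lambda_{\kappa+1}/2$, output the matching. Otherwise go to the next $\kappa$.

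When we stop, Lemma~\ref{lem:warp}(b) gives $\ddF(\tau,\sigma)\ge\Lambda_\kappa$. So the matching has cost at most $\alpha\ddF(\tau,\sigma)$. By Lemma~\ref{lem:warp}(c) and $\Lambda_\kappa\le\Delta_\kappa$, we stop no later than the first $\kappa\ge k$. Summing the bound of Lemma~\ref{lem:portal} over $\kappa\le\max\{1,2k\}$ gives the running time.
\end{proof}

The method also searches a long curve for a pattern curve.

\begin{theorem}\label{thm:sub}
Let $\delta^*=\min_{i\le i'}\ddF((v_i,\ldots,v_{i'}),\sigma)$, and let $k^*$ be the number of edges of $\tau$ and $\sigma$ of length at most $2\delta^*$. A subcurve of $\tau$ within distance $\alpha\delta^*$ of $\sigma$ can be found in $O((k^*+1)\,n\log^4n)$ expected time.
\end{theorem}

\begin{proof}
Let matchings start at any pair $(i,1)$ and end at any pair $(i',m)$. Parts (b) and (c) of Lemma~\ref{lem:warp} hold for $\delta^*$ and $k^*$, with the same proof. Drop the conditions $n-m\le\kappa$ and $|i-j|\le\kappa$ from the construction. There are now $O(\kappa n)$ portals, and they include all possible starts and ends. Each of the $O(\kappa\log n)$ patterns has at most $n$ shifts, so Lemma~\ref{lem:portal} takes $O(\kappa n\log^4n)$ time. In the path computation, each start $(i,1)$ is initialized with $d(v_i,w_1)$. The search for $\kappa$ is unchanged, and its costs form a geometric series.
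\end{proof}

\section{Discussion and future work}

For estimating all shifts in a general metric space, 5 is exactly the best factor attainable in near-linear time (Theorems~\ref{thm:shifts} and~\ref{thm:lb5}). For the Fr\'echet distance in $\tilde O(n+k^2)$ time, the best factor lies between 3 and 5 (Theorems~\ref{thm:main} and~\ref{thm:lb3}). The lower bound of 5 does not transfer directly, because a Fr\'echet algorithm needs only one good matching and need not classify every diagonal. It is also open whether randomization can be avoided.

Our factor does not grow as the running time approaches linear, because no approximate matching is ever used to build another one. All rounds and all scales apply~\eqref{eq:five} to the original distances. This depends on the fact that shifts commute, which matchings with many warps need not do. Whether some substitute yields a polylogarithmic factor in $\tilde O(n)$ time for arbitrary curves remains open.

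\appendix
\section{Lower bounds}

In this appendix, an algorithm accesses the metric only by querying the distance between two input points. It may be randomized, and it must be correct with probability at least $2/3$ on every input.

We use the following observation twice. Take a random pair of inputs that have no common correct output, and run the algorithm on both with the same random bits. Both runs are correct with probability at least $1/3$. So, with probability at least $1/3$, the first run makes a query whose answer differs in the second input.

\begin{theorem}\label{thm:lb5}
For a pattern of length $n$ and a text of length $2n-1$, estimating $\cost(s)$ for all $s$ within a factor smaller than $5$ requires $\Omega(n^{3/2})$ queries.
\end{theorem}

\begin{proof}
We adapt the girth argument known from spanners and distance oracles~\cite{TZ05}. Erd\H os and Tur\'an~\cite{ET41} constructed a set $S\subseteq[0,n)$ of size $\Omega(\sqrt n)$ in which every nonzero difference occurs at most once. Let $H$ be the bipartite graph with an edge $x_iy_{i+s}$ for all $i\in[0,n)$ and $s\in S$. A 4-cycle through $x_i$ and $x_{i'}$ would represent $i'-i$ as a difference in two ways. So $H$ has no 4-cycle.

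The first input is the shortest-path metric of $H$, truncated at 5. Here $\cost(s)=1$ for every $s\in S$. The second input is defined in the same way from $H-e$, where $e$ is a uniformly random edge. Since $H$ is bipartite and has no 4-cycle, the ends of $e$ are now at distance 5. Hence the shift of $e$ has cost 5, and the two inputs have no common correct output.

An answer of 5 in the first input stays the same in the second. For any other answer, fix a shortest path, which has at most four edges. The answer changes only if $e$ is on this path. An algorithm with $q$ queries therefore satisfies $4q/(n|S|)\ge1/3$.
\end{proof}

\begin{theorem}\label{thm:lb3}
Let $n$ be odd and $56\le k<n$. Approximating $\ddF$ within a factor smaller than $3$ requires $\Omega(nk)$ queries, even for curves with $n$ vertices each and at most $k$ short edges.
\end{theorem}

\begin{proof}
Let $K=\lfloor k/56\rfloor$ and $z=n-1$, and index both curves by $0,\ldots,z$. Define the height $h(i)$ to be 0 for even $i$, and
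\[
h(i)=\min\bigl\{7,\ \lfloor i/(2K)\rfloor,\ \lfloor(z-i)/(2K)\rfloor\bigr\}\quad\text{for odd } i.
\]
Both $v_i$ and $w_i$ have height $h(i)$. Let $B=[14K,z-14K]$, so that $|B|\ge z/2$, and let $S=\{0,2,\ldots,2K-2\}$. Some pairs $(i,i+s)$ with $i\in B$ and $s\in S$ will be declared \emph{defects}.

Let $d_0(v_i,w_j)=3$ if $(i,j)$ is a defect, or if $i\in B$ and $j-i\notin S$. Otherwise let $d_0(v_i,w_j)=1$. Distinct vertices of the same curve have $d_0$-distance 2. This is a metric for every choice of defects. Let $d$ be the maximum of $d_0$ and the absolute difference of the heights, which is also a metric.

The matching along the main diagonal costs at most 3. Every edge with both indices in $B$ has length 7. So there are at most $56K\le k$ short edges.

Suppose that some $s\in S$ has no defect. Warp from $(0,0)$ to $(0,s)$, follow the diagonal to $(z-s,z)$, and warp to $(z,z)$. All vertices involved in the warps have height 0, and $|h(i)-h(i+s)|\le1$ on the diagonal. All pairs of this matching have $d_0$-distance 1. Thus $\ddF=1$.

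Suppose that every $s\in S$ has a defect. A matching of cost below 3 has $j-i\in S$ whenever $i\in B$. A warp changes the parity of $j-i$, so the matching follows a single diagonal throughout $B$. It then meets a defect, a contradiction. Thus $\ddF=3$.

In the first input, place one uniformly random defect on each $s\in S$, independently. Obtain the second input by removing the defect of a uniformly random $s\in S$. The inputs differ only in the distance of the removed defect.

Consider a run with $q$ queries on the first input. At most $10q/|B|$ diagonals receive more than $|B|/10$ queries. For each diagonal, the probability that its first $\lfloor|B|/10\rfloor$ queries find its defect is at most $1/10$. So the expected number of defects found is at most $K/10+10q/|B|$. The removed defect is thus queried with probability at most $1/10+10q/(K|B|)$. This must be at least $1/3$, which gives $q=\Omega(K|B|)=\Omega(nk)$.
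\end{proof}

\begin{thebibliography}{GMMW18}
\small

\bibitem[AAKS13]{AAKS13} P.~K. Agarwal, R.~Ben Avraham, H.~Kaplan, and M.~Sharir. Computing the discrete Fr\'echet distance in subquadratic time. In \emph{SODA}, 2013.

\bibitem[BLR93]{BLR93} M.~Blum, M.~Luby, and R.~Rubinfeld. Self-testing/correcting with applications to numerical problems. \emph{J. Comput. Syst. Sci.}, 47, 1993.

\bibitem[BOS19]{BOS19} K.~Buchin, T.~Ophelders, and B.~Speckmann. SETH says: Weak Fr\'echet distance is faster, but only if it is continuous and in one dimension. In \emph{SODA}, 2019.

\bibitem[Bri14]{Bri14} K.~Bringmann. Why walking the dog takes time: Fr\'echet distance has no strongly subquadratic algorithms unless SETH fails. In \emph{FOCS}, 2014.

\bibitem[CH26]{CH26} T.~M. Chan and I.~M. Hair. Shaving two logs for discrete and continuous Fr\'echet distance. arXiv:2610.16360, 2026.

\bibitem[CHZ25]{CHZ25} S.-W. Cheng, H.~Huang, and S.~Zhang. Constant approximation of Fr\'echet distance in strongly subquadratic time. In \emph{STOC}, 2025.

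\bibitem[CR18]{CR18} T.~M. Chan and Z.~Rahmati. An improved approximation algorithm for the discrete Fr\'echet distance. \emph{Inf. Process. Lett.}, 138, 2018.

\bibitem[DHW12]{DHW12} A.~Driemel, S.~Har-Peled, and C.~Wenk. Approximating the Fr\'echet distance for realistic curves in near linear time. \emph{Discrete Comput. Geom.}, 48, 2012.

\bibitem[EM94]{EM94} T.~Eiter and H.~Mannila. Computing discrete Fr\'echet distance. Technical report, TU Vienna, 1994.

\bibitem[EP08]{EP08} K.~Efremenko and E.~Porat. Approximating general metric distances between a pattern and a text. In \emph{SODA}, 2008. arXiv:0802.1427.

\bibitem[ET41]{ET41} P.~Erd\H os and P.~Tur\'an. On a problem of Sidon in additive number theory, and on some related problems. \emph{J. London Math. Soc.}, 16, 1941.

\bibitem[FP74]{FP74} M.~J. Fischer and M.~S. Paterson. String matching and other products. In \emph{Complexity of Computation}, SIAM--AMS Proceedings 7, 1974.

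\bibitem[GMMW18]{GMMW18} J.~Gudmundsson, M.~Mirzanezhad, A.~Mohades, and C.~Wenk. Fast Fr\'echet distance between curves with long edges. In \emph{Workshop on Interactive and Spatial Computing}, 2018.

\bibitem[HO26]{HO26} T.~van der Horst and T.~Ophelders. A strongly-subquadratic $(3+\varepsilon)$-approximation for the Fr\'echet distance for paths in metric spaces. arXiv:2607.08893, 2026.

\bibitem[Hoe63]{Hoe63} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58, 1963.

\bibitem[HWZ26]{HWZ26} H.~Huang, Z.~Wang, and S.~Zhang. Constant approximation of Fr\'echet distance in near-linear time. arXiv:2611.00240, 2026.

\bibitem[Kat26]{Kat26} M.~J. Katz. A simple bootstrap for constant-factor approximation of the discrete Fr\'echet distance. arXiv:2612.01803, 2026.

\bibitem[LP05]{LP05} O.~Lipsky and E.~Porat. Approximate matching in the $L_\infty$ metric. In \emph{SPIRE}, 2005.

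\bibitem[LV88]{LV88} G.~M. Landau and U.~Vishkin. Fast string matching with $k$ differences. \emph{J. Comput. Syst. Sci.}, 37, 1988.

\bibitem[LW26]{LW26} L.~Liu and J.~Wang. $(5+\epsilon)$-approximation of Fr\'echet distance in strongly subquadratic time. arXiv:2607.06864, 2026.

\bibitem[TZ05]{TZ05} M.~Thorup and U.~Zwick. Approximate distance oracles. \emph{J. ACM}, 52, 2005.

\end{thebibliography}
\end{document}
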